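\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\stmod}{\textup{stmod}}
\newcommand{\uHom}{\underline{\textup{Hom}}}
\newcommand{\Tate}{\widehat{H}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\gel}{\operatorname{gel}}
\newcommand{\mcP}{\mathcal P}
\newcommand{\lrar}{\longrightarrow}

\begin{document}

\title{Ghost numbers and square-zero ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{ghost number} of the group algebra of a finite $p$-group is the
nilpotency index of the ideal of stable maps between finite-dimensional
modules that vanish in Tate cohomology. Chebolu, Christensen and
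Min\'a\v{c} bounded it above for all $p$-groups, computed it for cyclic
groups, and bounded it below for abelian groups. We give a short,
self-contained proof of these results, with the lower bound in the sharper
form due to Christensen and Wang. The main point is that a non-zero
endomorphism of a square-zero ideal never factors through a projective. On
such an ideal, showing that a composite of ghosts is stably non-trivial
requires no work in the stable category.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p$ and a non-trivial finite $p$-group
$G$. The \emph{stable module category} $\stmod(kG)$ is obtained from the
category of finite-dimensional left $kG$-modules by setting to zero the
maps that factor through a projective. A map is a \emph{ghost} if it is
killed by the Tate cohomology functors
$\Tate^i(G,-)=\uHom_{kG}(\Omega^ik,-)$ for all integers $i$. The analogue
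of Freyd's generating hypothesis~\cite{Freyd} would say that every ghost is
stably trivial. Benson, Chebolu, Christensen and Min\'a\v{c}~\cite{BCCM}
showed that this is true only for $C_2$ and $C_3$. One therefore asks for
the least $n$ such that all composites of $n$ ghosts in $\stmod(kG)$
vanish. This is the \emph{ghost number} of $kG$.

Chebolu, Christensen and Min\'a\v{c} introduced this invariant
in~\cite{CCM} and proved three principal results about it. Write $J$ for
the Jacobson radical of $kG$ and $m$ for its nilpotency index. The first
result~\cite[Theorem~4.7]{CCM} is that
\[
\text{ghost number of }kG\ \le\ \text{generating number of }kG\ <\ m\ \le\ |G|,
\]
where the generating number counts the steps needed to build modules from
suspensions of $k$. The second~\cite[Theorem~5.4]{CCM} is that $kC_{p^r}$
has ghost number $\lceil (p^r-1)/2\rceil$. The
third~\cite[Theorem~5.11]{CCM} is that if $G$ is abelian, with smallest
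cyclic summand of order $p^r$, then the ghost number is at least
$m-p^{r-1}(p-1)$. We reprove these as Theorems~\ref{thm:upper},
\ref{thm:cyclic} and~\ref{thm:abelian}. In the last we obtain the stronger
bound $m-\lceil p^r/2\rceil$ of Christensen and Wang~\cite{CW}.

The upper bounds are treated in Section~\ref{sec:upper}. Here we keep the
outline of~\cite{CCM}, which applies the ghost lemma~\cite{Kelly,Ch} to the
radical series; compare also~\cite{Rouquier}. The saving is modest. Passing
to a syzygy, a standard device, replaces the discussion of projective-free
modules and of the minimal ideal of $kG$.

The real simplification concerns the lower bounds, where one must produce
ghosts and prove that their composite does not factor through a projective.
In~\cite{CCM} the ghosts come from a lemma of Benson on central elements.
Non-triviality is proved for cyclic groups by a calculation with a
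projective cover. For abelian groups it is proved by a different argument,
which uses both adjunctions between induction and restriction and examines
the coefficients of an element of $kG$ on a subgroup. In
Section~\ref{sec:squarezero} we replace all of this by two observations. A
square-zero ideal has no non-zero stably trivial endomorphisms. And if the
Tate cohomology groups of a module have dimension at most one, then its
nilpotent endomorphisms are ghosts. In Section~\ref{sec:computing} it then
remains only to read off the radical length of a truncated polynomial
algebra.

The closest earlier work is that of Christensen and Wang. They prove two
results on ghost lengths of induced modules. One gives their bound for
abelian groups~\cite[Section~4.3]{CW}, and the other, for cyclic normal
subgroups, gives a bound for all $p$-groups~\cite[Section~4.5]{CW}. The
modules we use, the idea of taking right multiplications as ghosts, and the
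statement of Theorem~\ref{thm:length} come from the second
result~\cite[Theorem~4.3]{CW}; see~\cite{AG} for further applications of
it. We claim no new values of ghost numbers, and no priority for the two
elementary observations in themselves. What we offer is the direct proof of
Theorem~\ref{thm:length} from them, and the deduction of all the lower
bounds above from that single statement. No map is induced or restricted,
and the cyclic case is a consequence rather than a preliminary step.

All modules are finite-dimensional left modules. We use the following
textbook facts; see~\cite{Carlson}. The radical $J$ is the augmentation
ideal, and projective $kG$-modules are injective. The category $\stmod(kG)$
is triangulated, with suspension $\Omega^{-1}$, and short exact sequences
give exact triangles. Here $\Omega M$ is the kernel of any surjection from
a projective module onto $M$.

\section{Lengths and upper bounds}\label{sec:upper}

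We attach three lengths to a module $M$. Its \emph{radical length}
$\ell(M)$ is the least $n$ with $J^nM=0$, so that $m=\ell(kG)$. Its
\emph{ghost length} $\gl(M)$ is the least $n$ such that every composite of
$n$ ghosts starting at $M$ is stably trivial. The empty composite is
understood to be the identity.

For the third length, let $\mcP^0$ consist of the zero objects of
$\stmod(kG)$. Let $\mcP^n$ consist of the retracts of objects $X$ that fit
in an exact triangle
\begin{equation}\label{eq:triangle}
A\lrar X\stackrel{\beta}{\lrar}B,
\end{equation}
with $A$ a finite direct sum of modules $\Omega^ik$ and $B$ in
$\mcP^{n-1}$. These classes increase with $n$, and by induction each is
closed under finite direct sums and under $\Omega^{\pm1}$. The
\emph{generating length} $\gel(M)$ is the least $n$ with $M$ in $\mcP^n$.
The ghost number of $kG$ is the supremum of the ghost lengths of all
modules, and the \emph{generating number} is the supremum of their
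generating lengths.

\begin{prop}\label{prop:lengths}
For every module $M$ and every choice of $\Omega M$,
\[
\gl(M)\le\gel(M)\le\min\{\ell(M),\,\ell(\Omega M)\}.
\]
\end{prop}

\begin{proof}
We show by induction on $n\ge1$ that a composite $f_n\cdots f_1$ of ghosts
starting at an object of $\mcP^n$ is stably trivial. Ghosts form an ideal,
so this property passes to retracts, and we may take the object to be $X$
in~\eqref{eq:triangle}. The ghost $f_1$ vanishes on $A$, so $f_1=g\beta$
for some $g$. If $n=1$, then $B$ is a zero object. If $n>1$, then
$f_n\cdots f_3(f_2g)$ is a composite of $n-1$ ghosts starting at $B$. In
both cases $f_n\cdots f_1=0$. This proves the first inequality.

If $\ell(M)=n\ge1$, then $J^{n-1}M$ is a sum of copies of $k$, and
$M/J^{n-1}M$ has radical length $n-1$. Hence $\gel(M)\le\ell(M)$ by
induction. Finally, $\gel(M)=\gel(\Omega M)\le\ell(\Omega M)$.
\end{proof}

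\begin{thm}\label{thm:upper}
For every finite $p$-group $G$,
\[
\text{ghost number of }kG\ \le\ \text{generating number of }kG\ <\ m\ \le\ |G|.
\]
\end{thm}

\begin{proof}
Lifting a basis of $M/JM$ gives a surjection $P\to M$ with $P$ free and
with kernel contained in $JP$. This kernel is killed by $J^{m-1}$, so
$\gl(M)\le\gel(M)\le m-1$ by Proposition~\ref{prop:lengths}. The chain
$kG\supsetneq J\supsetneq\cdots\supsetneq J^m=0$ shows that $m\le|G|$.
\end{proof}

\section{Square-zero ideals}\label{sec:squarezero}

We now look for modules whose ghost length equals their radical length.
The following is the only test for stable non-triviality that we need.

\begin{prop}\label{prop:squarezero}
Let $L$ be a left ideal of $kG$ with $L^2=0$. Then every endomorphism of
$L$ that factors through a projective module is zero.
\end{prop}

\begin{proof}
Consider maps $\alpha\colon L\to P$ and $\beta\colon P\to L$ with $P$
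projective. Since $P$ is injective, $\alpha$ extends to $kG$, so there is a
$v\in P$ with $\alpha(u)=uv$ for all $u\in L$. Then
$\beta\alpha(u)=u\,\beta(v)\in L^2=0$.
\end{proof}

To find such ideals, let $C=\langle c\rangle$ be a cyclic normal subgroup
of $G$ of order $q>1$. Put $x=c-1$, so that $kC=k[x]/(x^q)$, and put
$I_a=kG\,x^a$. The ideal $(x^a)$ of $kC$ is a power of the augmentation
ideal, so it is stable under conjugation by $G$. Hence $I_a$ is a two-sided
ideal and $I_aI_b=I_{a+b}$. Since $kG$ is a free right $kC$-module, right
multiplication by $x^{q-d}$ on $kG$ has kernel $I_d$. This gives
isomorphisms of left modules
\begin{equation}\label{eq:Md}
M_d:=kG/I_d\ \cong\ I_{q-d}\qquad(0<d<q).
\end{equation}
In particular, $\Omega M_d=I_d\cong M_{q-d}$.

\begin{prop}\label{prop:nilpotent}
For $0<d<q$, every nilpotent endomorphism of $M_d$ is a ghost.
\end{prop}

\begin{proof}
Since $\Omega$ interchanges $M_d$ and $M_{q-d}$, the group
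$\Tate^i(G,M_d)\cong\uHom_{kG}(k,\Omega^{-i}M_d)$ is a quotient of the
space of $G$-invariants of one of these two modules. Both embed in $kG$,
whose invariants are spanned by $\sum_{g\in G}g$. So $\Tate^i(G,M_d)$ has
dimension at most one, and every nilpotent linear operator on it is zero.
\end{proof}

Together, the two propositions determine the lengths of $M_d$.

\begin{thm}\label{thm:length}
If $1\le d\le q/2$, then $\gl(M_d)=\gel(M_d)=\ell(M_d)$.
\end{thm}

\begin{proof}
Let $n=\ell(M_d)$. Then $J^{n-1}\not\subseteq I_d$, so there are
$u_1,\dots,u_{n-1}$ in $J$ whose product is non-zero in the algebra
$kG/I_d=M_d$. Right multiplication by $u_i$ is a nilpotent endomorphism of
the left module $M_d$, and hence a ghost by
Proposition~\ref{prop:nilpotent}. The composite of these $n-1$ ghosts sends
$1$ to $u_1\cdots u_{n-1}\ne0$. Now $M_d\cong I_{q-d}$, and this ideal has
square zero because $2(q-d)\ge q$. So the composite is stably non-trivial
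by Proposition~\ref{prop:squarezero}. Thus $\gl(M_d)\ge n$, and
Proposition~\ref{prop:lengths} gives $\gl(M_d)\le\gel(M_d)\le n$.
\end{proof}

\section{Computations of ghost numbers}\label{sec:computing}

Each result in this section comes from a choice of $C$ in
Theorem~\ref{thm:length}, always with $d=\lfloor q/2\rfloor$.

\subsection{Cyclic groups}

\begin{thm}\label{thm:cyclic}
The ghost number and the generating number of $kC_{p^r}$ both equal
$\lfloor p^r/2\rfloor=\lceil(p^r-1)/2\rceil$.
\end{thm}

\begin{proof}
Take $C=G$ and $q=p^r$, so that $M_d=k[x]/(x^d)$ has radical length $d$. By
the Jordan form of $x$, every module is a direct sum of modules $M_d$ and a
free module. Proposition~\ref{prop:lengths} gives
$\gel(M_d)\le\min\{d,q-d\}$, so both numbers are at most
$\lfloor q/2\rfloor$. By Theorem~\ref{thm:length}, the module
$M_{\lfloor q/2\rfloor}$ attains this bound.
\end{proof}

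\subsection{Abelian groups}

\begin{thm}\label{thm:abelian}
Let $G$ be an abelian $p$-group whose smallest non-trivial cyclic summand
has order $p^r$. Then
\[
m-p^{r-1}(p-1)\ \le\ m-\lceil p^r/2\rceil\ \le\
\text{ghost number of }kG\ \le\ m-1.
\]
\end{thm}

\begin{proof}
Write $G=C_{q_1}\oplus\cdots\oplus C_{q_t}$ with
$p^r=q_1\le\cdots\le q_t$. Then
\[
kG=k[x_1,\dots,x_t]/(x_1^{q_1},\dots,x_t^{q_t}),\qquad J=(x_1,\dots,x_t),
\]
where $x_i+1$ generates $C_{q_i}$. The largest degree of a non-zero
monomial is $\sum_i(q_i-1)$, so $m=1+\sum_i(q_i-1)$. Take $C=C_{q_1}$ and
$d=\lfloor q_1/2\rfloor$. Then $M_d$ is the same algebra with $q_1$
replaced by $d$, so Theorem~\ref{thm:length} gives
\begin{equation}\label{eq:abelian}
\gl(M_d)=\ell(M_d)=\lfloor q_1/2\rfloor+\sum_{i\ge2}(q_i-1)
=m-\lceil q_1/2\rceil.
\end{equation}
This proves the middle inequality. The first holds because $p^{r-1}(p-1)$
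is an integer that is at least $p^r/2$, and the last is
Theorem~\ref{thm:upper}.
\end{proof}

The remaining results of~\cite{CCM} on ghost numbers of abelian groups
follow at once.

\begin{cor}\label{cor:C2}
If $C_2$ is a summand of the abelian $2$-group $G$, then the ghost number
and the generating number of $kG$ both equal $m-1$. For $G=(C_2)^t$ they
equal $t$.
\end{cor}

\begin{proof}
For $p^r=2$, the lower bound of Theorem~\ref{thm:abelian} meets the upper
bound of Theorem~\ref{thm:upper}. For $G=(C_2)^t$ we have $m=t+1$.
\end{proof}

\begin{cor}
Among abelian $p$-groups, ghost number $1$ occurs exactly for $C_2$ and
$C_3$, and ghost number $2$ occurs exactly for $C_4$, $C_5$ and
$C_2\oplus C_2$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:cyclic} settles the cyclic groups, and
Corollary~\ref{cor:C2} settles $C_2\oplus C_2$. In every other case either
$t\ge3$, or $t=2$ and $q_2\ge3$. The ghost length in~\eqref{eq:abelian} is
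then at least $3$.
\end{proof}

\subsection{Non-abelian groups}

Section~\ref{sec:squarezero} did not assume that $G$ is abelian, so it also
yields the general lower bound of Christensen and Wang.

\begin{cor}[\cite{CW}]\label{cor:general}
For every non-trivial finite $p$-group $G$, the ghost number of $kG$ is at
least $m/3$. If $p=2$, it is at least $m/2$.
\end{cor}

\begin{proof}
Take $C$ central of order $p$ and $d=\lfloor p/2\rfloor$, and let
$n=\gl(M_d)=\ell(M_d)$. Then $J^n\subseteq I_d$. Since $3d\ge p$, we get
$J^{3n}\subseteq I_{3d}=0$, so $m\le3n$. If $p=2$, then already
$J^{2n}\subseteq I_2=0$.
\end{proof}

\begin{example}
Let $G$ be a non-cyclic group of order $2^s$ with a cyclic subgroup of
index $2$. Then $m=2^{s-1}+1$ by~\cite[Theorem~1.6]{Koshitani}. So
Theorem~\ref{thm:upper} and Corollary~\ref{cor:general} give
\[
2^{s-2}+1\ \le\ \text{ghost number of }kG\ \le\ 2^{s-1}.
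\]
The lower bound is the exact value for the dihedral groups~\cite{CW} and
for $Q_8$~\cite{AG2}. The matching upper bounds in those papers rely on
classification theorems, and we do not reprove them.
\end{example}

\end{document}
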